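\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}
\newcommand{\eproof}{\rule{0.2cm}{0.2cm}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short derivation of the Fokker-Planck-Kolmogorov equations
associated with time-changed fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hahn, Kobayashi and Umarov on
the Fokker-Planck-Kolmogorov equation for a fractional Brownian motion
time-changed by an inverse stable subordinator. That equation contains
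an operator defined by a contour integral. On the density of the
time-change, this integral is Hankel's integral for the reciprocal gamma
function, and the theorem follows by Fubini's theorem. Mixtures of
stable subordinators and the semigroup property of the operators are
also obtained.
\end{abstract}

\section{Introduction}

In this paper we simplify the proof of the main theorem of Hahn,
Kobayashi and Umarov \cite[Theorem 3.1]{HKU}, which identifies the
Fokker-Planck-Kolmogorov (FPK) equation associated with a time-changed
fractional Brownian motion (fBM). Recall that the fBM with Hurst
parameter $H\in(0,1)$ is the centered Gaussian process with stationary
increments and variance $t^{2H}$. With $\gamma=2H-1$, the starting point
of \cite{HKU} is the Cauchy problem
\begin{equation}\label{fpk}
\frac{\partial u(t,x)}{\partial t}=Bu(t,x)+\frac{\gamma+1}{2}\,t^{\gamma}Au(t,x),
\qquad u(0,x)=\varphi(x),
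\end{equation}
for $t>0$ and $x\in\mathbb{R}^n$, where
\[
B=\sum_{j=1}^n b_j(x)\frac{\partial}{\partial x_j},\qquad
A=\sum_{j,k=1}^n a_{jk}(x)\frac{\partial^2}{\partial x_j\partial x_k}.
\]
For $B=0$, $A=\Delta$ and $\varphi=\delta_0$, the density of an
$n$-dimensional fBM is a solution. An independent time-change $E_t$ with
density $f_t(\tau)$ turns $u$ into
\begin{equation}\label{v}
v(t,x)=\int_0^\infty f_t(\tau)u(\tau,x)\,d\tau ,
\end{equation}
and the problem is to find the equation satisfied by $v$.

Throughout, $\tilde h=\cL[h]$ is the Laplace transform of $h$, the
symbol $\ast$ denotes convolution on $[0,\infty)$, and complex powers
take their principal values. The fractional integral and the
Caputo-Djerbashian derivative are
\[
J^{\alpha}h=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\ast h,\quad \alpha>0,
\qquad D_\ast^\beta=J^{1-\beta}\frac{d}{dt},\quad 0<\beta<1.
\]
We write $J=J^1$ and $\Pi_\gamma h(\tau)=\tau^\gamma h(\tau)$.

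Let $E_t$ be inverse to a $\beta$-stable subordinator. For $H=1/2$ the
equation for $v$ results from replacing $\partial/\partial t$ by
$D_\ast^\beta$; see \cite{BM}, and \cite{Chen} for general
subordinators. The case $H\neq1/2$ was raised by Meerschaert, Nane and
Xiao \cite{MNX} and answered in \cite{HKU}: in addition, the factor
$t^\gamma$ must be replaced by an operator $G_{\gamma,t}$, which is
defined by an integral along a vertical line in the complex plane.

The proof in \cite{HKU} uses the asymptotics of the stable density to
find the boundary values of $f_t(\tau)$, derives a distributional
equation for $f_t(\tau)$, and integrates by parts. It then obtains
$G_{\gamma,t}$ from the complex convolution formula for the Laplace
transform of a product, followed by a substitution. The shortest
derivation known to us is that of Hahn, Kobayashi, Ryvkina and Umarov
\cite[Theorem 3 and Example 1]{HKRU}. It takes the Laplace transform of
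the equation directly, but keeps the convolution formula and the
substitution. The substitution bends the line of integration, which must
then be moved back. Each of these steps needs control of the transformed
solution in the complex plane, and neither paper gives conditions for
them. For the fractional Ornstein-Uhlenbeck process, Ascione, Mishura
and Pirozzi \cite{AMP} justify a related representation by iterated
Laplace inversion, under Lipschitz or square integrability conditions.

The proof below needs neither the convolution formula nor the
displacement of the line, and it uses no asymptotics or derivatives of
$f_t(\tau)$. Let $\cF$ be the map $u\mapsto v$, and let $\cP$ be the
same map with the density of the subordinator in place of the density of
its inverse. The theorem is a combination of three identities,
\begin{equation}\label{three}
\cF J=J\cP,\qquad \cF=J^{1-\beta}\cP,\qquad G_{\gamma,t}\cF=\cF\Pi_\gamma ,
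\end{equation}
each of which is an identity between kernels, integrated against a
function. The first two are known. The first is the definition of a
hitting time, used in a similar way by Chen \cite{Chen}. The second is
the formula for the hitting time density in \cite[Theorem 3.1]{MS} and
\cite[Lemma 2.1]{Chen}; the operator $\cP$ and the potential density
used to prove it appear in \cite{CKKW}. The third identity is the heart
of \cite{HKU}, and its proof is the point we believe to be new. The
vertical line in the definition of $G_{\gamma,t}$ is already a Hankel
contour in the variable $\tau(s^\beta-z^\beta)$, so that
$G_{\gamma,t}f_t(\tau)=\tau^\gamma f_t(\tau)$ can be read off from
Hankel's formula.

Section \ref{Sec2} proves the first two identities in \eqref{three},
which suffice for Brownian motion. Section \ref{Sec3} proves the third
identity and the main theorem, and then treats mixtures of stable
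subordinators and the semigroup property.

\section{FPK equations associated with a time-changed Brownian motion}
\label{Sec2}

Let $W_\tau$ be a stable subordinator of index $\beta\in(0,1)$, and let
$g_\tau(t)$ be the density of $W_\tau$. Thus
$\tilde g_\tau(z)=e^{-\tau z^\beta}$ for $\re z>0$, and
$g_{\tau+r}=g_\tau\ast g_r$. For $t>0$, the hitting time
$E_t=\min\{\tau:W_\tau\ge t\}$ is positive and satisfies
\begin{equation}\label{passage}
\mathbb{P}(E_t>\tau)=\mathbb{P}(W_\tau<t)=Jg_\tau(t).
\end{equation}
With $f_t(\tau)$ the density of $E_t$, put
\[
\cF h(t)=\int_0^\infty f_t(\tau)h(\tau)\,d\tau=\mathbb{E}\,h(E_t),
\qquad
\cP h(t)=\int_0^\infty g_\tau(t)h(\tau)\,d\tau .
\]
Let $\cU$ be the class of measurable functions $h$ on $(0,\infty)$ for
which $\cF h(t)$ and $\tilde h(s)$ converge absolutely for all $t>0$ and
$s>0$.

\begin{lemma}\label{lemFP}
Let $h\in\cU$. Then $\cP h$ is locally integrable on $[0,\infty)$, and
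\begin{enumerate}
\item[(a)] $\cL[\cP h](z)=\tilde h(z^\beta)$, $\ \re z>0$;
\item[(b)] $\cF Jh(t)=J\cP h(t)$, $\ t>0$;
\item[(c)] $\cF h(t)=J^{1-\beta}\cP h(t)$, $\ t>0$.
\end{enumerate}
\end{lemma}

\textit{Proof.} We may assume $h\ge0$. Integrating
$\tilde g_\tau(z)=e^{-\tau z^\beta}$ against $h(\tau)\,d\tau$ gives
$(a)$. For real $z$ this is Tonelli's theorem, which also shows that
$\cP h$ is locally integrable and that Fubini's theorem applies for
complex $z$. Integrating \eqref{passage} against $h(\tau)\,d\tau$ gives
$(b)$.

By $(a)$, the function $U=\cP1=\int_0^\infty g_r\,dr$ has Laplace
transform $s^{-\beta}$, so $J^{1-\beta}U=1$ almost everywhere. Since
$\int_\tau^\infty g_r\,dr=g_\tau\ast U$, for all $t,\tau>0$ we have
\[
\int_\tau^\infty J^{1-\beta}g_r(t)\,dr=(g_\tau\ast J^{1-\beta}U)(t)
=Jg_\tau(t)=\mathbb{P}(E_t>\tau).
\]
Hence $\tau\mapsto J^{1-\beta}g_\tau(t)$ is the density $f_t(\tau)$, and
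integration against $h$ gives $(c)$. \eproof

\begin{corollary}\label{corD}
Let $y=y(0)+Jh$ with $h\in\cU$. Then $\cF y$ is absolutely continuous on
bounded intervals, $\cF y(0+)=y(0)$, and
$D_\ast^\beta\cF y(t)=\cF h(t)$ for every $t>0$.
\end{corollary}

\textit{Proof.} Part $(b)$ gives $\cF y=y(0)+J\cP h$. Thus
$(\cF y)'=\cP h$ almost everywhere, and part $(c)$ applies. \eproof

\vspace{3mm}

\textbf{The Brownian case.} If $\gamma=0$, take $y=u(\cdot,x)$ and
$h=(B+\frac12A)u(\cdot,x)$. The corollary gives the familiar equation
$D_\ast^\beta v=\cF(B+\frac12A)u=(B+\frac12A)v$.

\vspace{3mm}

The same argument applies to mixtures of stable subordinators. Let $\mu$
be a finite measure on $(0,1]$ with $\mu((0,1))>0$, and set
\[
\rho(z)=\int z^\beta d\mu(\beta),\qquad
\Phi_\mu(t)=\int\frac{t^{-\beta}}{\Gamma(1-\beta)}\,d\mu(\beta),\qquad
D_\mu=\int D_\ast^\beta\,d\mu(\beta).
\]
An atom of $\mu$ at $1$ is understood to contribute
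$\mu(\{1\})\delta_0$ to $\Phi_\mu$ and $\mu(\{1\})\,d/dt$ to $D_\mu$; if
there is one, equations in $t$ are asserted for almost every $t$. Then
$D_\mu=\Phi_\mu\ast\frac{d}{dt}$ and $\tilde\Phi_\mu(s)=\rho(s)/s$.

Let $W^\mu_\tau$ be the subordinator with
$\mathbb{E}\,e^{-zW^\mu_\tau}=e^{-\tau\rho(z)}$. Its characteristic
function has modulus $\exp(-\tau\int|\xi|^\beta\cos(\pi\beta/2)\,d\mu)$,
which is integrable in $\xi$. So $W^\mu_\tau$ has a bounded density,
jointly continuous for $\tau>0$. Define $f^\mu_t$, $\cF^\mu$, $\cP^\mu$
and $\cU^\mu$ from $W^\mu$ as above. The potential density $U$ now has
transform $1/\rho(s)$, whence $\Phi_\mu\ast U=1$ almost everywhere. The
two preceding proofs therefore apply unchanged and give, for
$h\in\cU^\mu$ and $y=y(0)+Jh$,
\begin{equation}\label{mix}
\begin{gathered}
\cL[\cP^\mu h](z)=\tilde h(\rho(z)),\qquad \cF^\mu h=\Phi_\mu\ast\cP^\mu h,\\
D_\mu\cF^\mu y=\cF^\mu h,\qquad \cF^\mu y(0+)=y(0).
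\end{gathered}
\end{equation}

\section{FPK equations associated with a time-changed fBM}
\label{Sec3}

We first make explicit two conventions that are tacit in \cite{HKU}.
A \textit{solution} of \eqref{fpk} satisfies the equation in integrated
form, $u=\varphi+J[Bu+\frac{\gamma+1}{2}t^\gamma Au]$, and is such that
\begin{enumerate}
\item[(i)] the relevant integrals converge absolutely: as functions of
$t$, the terms $Bu$, $Au$ and $t^\gamma Au$ belong to $\cU$;
\item[(ii)] $A$ and $B$ may be applied under the integral sign in
\eqref{v}.
\end{enumerate}
Weak solutions, such as those with $\varphi=\delta_{x_0}$, are included.
For them, evaluation at $x$ is replaced by pairing with a test function
$\psi$, so that $Au$ means $\langle u,A^*\psi\rangle$, and (ii) holds by
definition. The proofs concern only scalar functions of time and are the
same in both readings. Remark \ref{rem} gives simple sufficient
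conditions for (i) and (ii).

Integrals over a vertical line are taken as limits over $|\im z|\le R$.
In the next theorem they converge absolutely when $\gamma\neq0$.

\begin{theorem}[{\cite[Theorem 3.1]{HKU}}]\label{main}
Let $\gamma\in(-1,1)$, let $u$ be a solution of \eqref{fpk}, and let
$f_t(\tau)$ be the density of the inverse of a stable subordinator of
index $\beta\in(0,1)$. Then the function $v$ in \eqref{v} satisfies
\begin{align}
D_\ast^\beta v(t,x)&=Bv(t,x)+\frac{\gamma+1}{2}\,G_{\gamma,t}Av(t,x),
\quad t>0,\ x\in\mathbb{R}^n,\label{eqmain}\\
v(0+,x)&=\varphi(x),\quad x\in\mathbb{R}^n,\label{icmain}
\end{align}
where, for any $0<C<s$,
\begin{equation}\label{G}
G_{\gamma,t}\,q(t)=\beta\,\Gamma(\gamma+1)\,J^{1-\beta}\cL^{-1}_{s\to t}
\Big[\frac{1}{2\pi i}\int_{C-i\infty}^{C+i\infty}
\frac{\tilde q(z)\,dz}{(s^\beta-z^\beta)^{\gamma+1}}\Big](t).
\end{equation}
\end{theorem}

The proof rests on Hankel's formula (see \cite[\S12.22]{WW} and
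\cite[\S1.1.6]{Pod}):
\begin{equation}\label{hankel}
\frac{1}{2\pi i}\int_{\mathcal H}\frac{e^{w}\,dw}{w^{\gamma+1}}=\frac{1}{\Gamma(\gamma+1)} .
\end{equation}
Here $\mathcal H$ is any \textit{Hankel contour}, that is, a path in
$\mathbb{C}\setminus(-\infty,0]$ which comes from infinity in the lower
half-plane and returns to infinity in the upper half-plane, with both
ends in a sector $|\arg w|\ge\frac{\pi}{2}+\varepsilon$,
$\varepsilon>0$.

\begin{lemma}\label{lemG}
If $\gamma>-1$ and $h,\Pi_\gamma h\in\cU$, then
$G_{\gamma,t}\cF h=\cF\Pi_\gamma h$.
\end{lemma}

\textit{Proof.} Fix $\tau>0$ and put $w=\tau(s^\beta-z^\beta)$. On the
line $\re z=C$, the variable $w$ is real only at $z=C$, where it is
positive, and $\arg w\to\mp(\pi-\pi\beta/2)$ as $\im z\to\pm\infty$. So
$w$ describes a Hankel contour as $z$ descends the line. Since
$dw=-\tau\beta z^{\beta-1}dz$, formula \eqref{hankel} reads
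\begin{equation}\label{key}
\frac{\beta\,\Gamma(\gamma+1)}{2\pi i}\int_{C-i\infty}^{C+i\infty}
\frac{z^{\beta-1}e^{-\tau z^\beta}}{(s^\beta-z^\beta)^{\gamma+1}}\,dz
=\tau^\gamma e^{-\tau s^\beta}.
\end{equation}
Integrate against $h(\tau)\,d\tau$. By Lemma \ref{lemFP}$(a)$ and $(c)$
we have $\cL[\cF h](z)=z^{\beta-1}\tilde h(z^\beta)$, so the result is
\begin{equation}\label{key2}
\frac{\beta\,\Gamma(\gamma+1)}{2\pi i}\int_{C-i\infty}^{C+i\infty}
\frac{\cL[\cF h](z)}{(s^\beta-z^\beta)^{\gamma+1}}\,dz
=\cL[\Pi_\gamma h](s^\beta)=\cL[\cP\Pi_\gamma h](s).
\end{equation}
Thus the inverse transform in \eqref{G} exists, and
$G_{\gamma,t}\cF h=J^{1-\beta}\cP\Pi_\gamma h=\cF\Pi_\gamma h$.

It remains to justify the exchange of integrals. Let
$N(r)=\int_0^\infty e^{-r\tau}|h(\tau)|\,d\tau$, which decreases to $0$.
For $\re z\ge C$ we have $\re z^\beta\ge r$, where
$r=|z|^\beta\cos(\pi\beta/2)$. Taking $r$ as the variable on the two
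ends of the line, we see that the double integral converges absolutely
provided that
\begin{equation}\label{conv}
\int_1^\infty r^{-\gamma-1}N(r)\,dr<\infty .
\end{equation}
For $\gamma>0$ this is clear. For $\gamma<0$, the inequality
$e^{-r\tau}\le e^{-\tau/2}e^{-r\tau/2}$ bounds the integral by
$\Gamma(-\gamma)\int_0^\infty(\tau/2)^\gamma e^{-\tau/2}|h(\tau)|\,d\tau<\infty$.
For $\gamma=0$ no exchange is needed. The integrand in \eqref{key2} is
then $o(1/|z|)$ in $\re z\ge C$ and its only pole there is $z=s$, so
\eqref{key2} is the residue theorem. \eproof

\vspace{3mm}

\textit{Proof of Theorem \ref{main}.} Corollary \ref{corD} with
$y=u(\cdot,x)$ gives \eqref{icmain} and
\[
D_\ast^\beta v=\cF Bu+\frac{\gamma+1}{2}\,\cF\Pi_\gamma Au .
\]
Here $\cF Bu=Bv$, and Lemma \ref{lemG} gives
$\cF\Pi_\gamma Au=G_{\gamma,t}\cF Au=G_{\gamma,t}Av$. \eproof

\vspace{3mm}

We turn to mixtures, with $\cU^\mu$ and $f_t^\mu$ replacing $\cU$ and
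$f_t$ in (i) and (ii). Since $\mu$ may have mass at or near $1$, the
image of the vertical line need not be a Hankel contour. We therefore
truncate it and attach two horizontal rays.

\begin{theorem}[{\cite[Theorem 3.2]{HKU}}]\label{mainmix}
Let $\gamma\in(-1,1)$ and let $u$ be a solution of \eqref{fpk}. Then
$v=\cF^\mu u$ satisfies
\[
D_\mu v(t,x)=Bv(t,x)+\frac{\gamma+1}{2}\,G^\mu_{\gamma,t}Av(t,x),
\qquad v(0+,x)=\varphi(x),
\]
where, with $m_\mu(z)=z\rho'(z)/\rho(z)$ and any $0<C<s$,
\[
G^\mu_{\gamma,t}\,q=\Phi_\mu\ast\cL^{-1}_{s\to t}
\Big[\frac{\Gamma(\gamma+1)}{2\pi i}\int_{C-i\infty}^{C+i\infty}
\frac{m_\mu(z)\,\tilde q(z)\,dz}{(\rho(s)-\rho(z))^{\gamma+1}}\Big].
\]
\end{theorem}

\textit{Proof.} In view of \eqref{mix} and the preceding proof, it
suffices to show that $G^\mu_{\gamma,t}\cF^\mu h=\cF^\mu\Pi_\gamma h$
whenever $h,\Pi_\gamma h\in\cU^\mu$. Put $p=\rho(s)$, and let
$\Lambda_R$ be the arc $\zeta=\rho(C+i\xi)$, $|\xi|\le R$, which runs
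from $\bar\zeta_R$ to $\zeta_R=\rho(C+iR)$. By \eqref{mix},
$m_\mu(z)\cL[\cF^\mu h](z)=\rho'(z)\tilde h(\rho(z))$, and the claim
reduces to
\begin{equation}\label{keymix}
\lim_{R\to\infty}\frac{\Gamma(\gamma+1)}{2\pi i}\int_{\Lambda_R}
\frac{\tilde h(\zeta)\,d\zeta}{(p-\zeta)^{\gamma+1}}=\cL[\Pi_\gamma h](p).
\end{equation}
On $\Lambda_R$ we have $\re\zeta\ge\rho(C)$, because
$|\mathbb{E}\,e^{-zW_1^\mu}|\le\mathbb{E}\,e^{-CW_1^\mu}$ for
$\re z=C$. The formula $\im\rho(z)=\int|z|^\beta\sin(\beta\arg z)\,d\mu$
shows that $\Lambda_R$ meets the real axis only at $\rho(C)<p$, and that
$\im\zeta_R\to\infty$.

Let $\gamma\neq0$. Extend $\Lambda_R$ by the rays $\bar\zeta_R+r$ and
$\zeta_R+r$, $r\ge0$. Along the extended path, $w=\tau(p-\zeta)$
describes a Hankel contour backwards. As in \eqref{key},
\[
\frac{\Gamma(\gamma+1)}{2\pi i}\int
\frac{e^{-\tau\zeta}\,d\zeta}{(p-\zeta)^{\gamma+1}}=\tau^\gamma e^{-\tau p}.
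\]
Integrate against $h(\tau)\,d\tau$. On the rays,
$|p-\zeta|\ge\max(\im\zeta_R,\,r-p)\ge(1+r)/2$ once $\im\zeta_R\ge1+p$.
The integrand there is thus dominated by a constant multiple of
$(1+r)^{-\gamma-1}N(\rho(C)+r)$, which is independent of $R$ and
integrable by \eqref{conv}. This justifies the exchange of integrals.
Since $\im\zeta_R\to\infty$, dominated convergence also shows that the
contribution of the rays tends to $0$, and \eqref{keymix} follows.

If $\gamma=0$, close $\Lambda_R$ on the right by an arc of the circle
$|\zeta|=|\zeta_R|$. The residue at $p$ gives $\tilde h(p)$. The
circular arc contributes
$O\big(\int_{|\theta|\le\arg\zeta_R}N(|\zeta_R|\cos\theta)\,d\theta\big)$,
which tends to $0$ because the integrand is at most $N(\rho(C))$ and
tends to $0$ pointwise. \eproof

\vspace{3mm}

The semigroup property \cite[Proposition 3.6]{HKU} is now immediate.

\begin{corollary}
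Let $\alpha$, $\gamma$ and $\alpha+\gamma$ exceed $-1$, and let $h$,
$\Pi_\alpha h$ and $\Pi_{\alpha+\gamma}h$ belong to $\cU$. Then
$G_{\gamma,t}G_{\alpha,t}\cF h=G_{\alpha+\gamma,t}\cF h$.
\end{corollary}

\textit{Proof.} By Lemma \ref{lemG}, both sides equal
$\cF\Pi_{\alpha+\gamma}h$. \eproof

\begin{remark}\label{rem}
\begin{em}\mbox{ }
\begin{enumerate}
\item The class $\cU$ contains $\tau^k$ for every $k>-1$. Indeed,
$\mathbb{E}[E_t^k]$ is monotone in $t$. By Tonelli's theorem, as in
Lemma \ref{lemFP}, its Laplace transform is finite, so it is finite for
every $t>0$. The same argument applies to $\cU^\mu$.
\item Consequently, (i) holds whenever $|Bu|+|Au|\le M(t^{-a}+t^{b})$
with $b\ge0$ and $0\le a<\min(1,1+\gamma)$. For a classical solution,
(i) and (ii) both hold if the first and second derivatives of $u$ in $x$
obey such a bound locally uniformly in $x$.
\item If $u(t,\cdot)$ is a weak solution consisting of probability
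measures, and $A^*\psi$ and $B^*\psi$ are bounded, then the bound holds
with $a=b=0$. In particular, Theorems \ref{main} and \ref{mainmix} apply
to the time-changed fBM itself, for every $H\in(0,1)$.
\end{enumerate}
\end{em}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP} G. Ascione, Yu. Mishura and E. Pirozzi, The Fokker-Planck
equation for the time-changed fractional Ornstein-Uhlenbeck process,
arXiv:2005.12628.

\bibitem{BM} B. Baeumer and M. M. Meerschaert, Stochastic solutions for
fractional Cauchy problems, \textit{Fract. Calc. Appl. Anal.} 4 (2001),
481--500.

\bibitem{Chen} Z.-Q. Chen, Time fractional equations and probabilistic
representation, \textit{Chaos Solitons Fractals} 102 (2017), 168--174.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Time
fractional Poisson equations: representations and estimates,
arXiv:1812.04902.

\bibitem{HKRU} M. G. Hahn, K. Kobayashi, J. Ryvkina and S. Umarov, On
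time-changed Gaussian processes and their associated
Fokker-Planck-Kolmogorov equations, \textit{Electron. Commun. Probab.}
16 (2011), 150--164.

\bibitem{HKU} M. G. Hahn, K. Kobayashi and S. Umarov,
Fokker-Planck-Kolmogorov equations associated with time-changed
fractional Brownian motion, \textit{Proc. Amer. Math. Soc.} 139 (2011),
691--705; arXiv:1002.1494.

\bibitem{MNX} M. M. Meerschaert, E. Nane and Y. Xiao, Correlated
continuous time random walks, \textit{Statist. Probab. Lett.} 79 (2009),
1194--1202.

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, Triangular array
limits for continuous time random walks, \textit{Stochastic Process.
Appl.} 118 (2008), 1606--1633.

\bibitem{Pod} I. Podlubny, \textit{Fractional Differential Equations},
Academic Press, 1999.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \textit{A Course of
Modern Analysis}, 4th ed., Cambridge University Press, 1927.

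\end{thebibliography}

\end{document}
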